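# Faster Fully Dynamic Counting of Four-Vertex Subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give deterministic algorithms that maintain the number of 4-cycles and of paws in a fully dynamic graph with $m$ edges in worst-case update time $O(m^{0.547})$. Hanauer, Henzinger, and Hua obtained amortized time $O(m^{2/3})$. Assadi and Shah improved this for 4-cycles, with an exponent that reaches only $5/8$ even if the matrix multiplication exponent $\omega$ is $2$. Our exponent is at most $1-1/\omega$. We also maintain the number of 4-cliques, and hence of every connected induced four-vertex subgraph, in time $O(m^{0.782})$ per update instead of $O(m)$.

Under the combinatorial 4-clique conjecture, we show that $2/3$ is the optimal exponent for combinatorial algorithms that count paws, 4-cycles, or diamonds. For arbitrary algorithms that count 4-cycles or diamonds, the Mv-hinted Mv conjecture for wide hints gives the lower bound $2/(6-\omega)$ on the exponent. Under that conjecture, the worst-case exponent for 4-cycles is $1/2$ if and only if $\omega=2$.

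## 1 Introduction

The frequencies of small patterns are basic statistics of a network, and in a database they are the sizes of join queries. Since the data changes, we want to keep these numbers up to date. For a fixed pattern $\mathcal P$ and a graph $G$, the task is to support three operations:

- Insert($u,v$) adds the edge $\{u,v\}$.
- Delete($u,v$) removes it.
- Query() reports the number of copies of $\mathcal P$ in $G$.

The connected patterns on four vertices are the claw, the length-3 path, the paw, the 4-cycle, the diamond, and the 4-clique. The first two are well understood. For the next three, the main theorem of Hanauer, Henzinger, and Hua [13] gives amortized update time $O(m^{2/3})$, and they prove a lower bound of $\Omega(m^{1/2-\delta})$ from the OMv conjecture [14]. Assadi and Shah [6] used fast matrix multiplication to count 4-cycles in worst-case time $O(m^{0.657})$, based on $\omega\le 2.371339$. Their exponent would be $5/8$ if $\omega=2$. We know of no earlier exponent below $2/3$ for paws or below $1$ for 4-cliques.

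**Table 1.** Exponents of $m$ in the update time, up to arbitrarily small constants. Bold entries are proved here. All lower bounds are conditional.

| Subgraph | Previous upper bound | Our upper bound | Lower bound, combinatorial | Lower bound, general |
|---|---|---|---|---|
| paw | 2/3 [13] | **0.547** | **2/3** | 1/2 [13] |
| 4-cycle | 0.657; 5/8 if ω = 2 [6] | **0.547** | **2/3** | **2/(6 − ω)** |
| diamond | 2/3 [13] | – | **2/3** | **2/(6 − ω)** |
| 4-clique | 1 [11] | **25/32** | 1 [13] | 1/2 [13] |
| connected, induced | 1 [11] | **25/32** | 1 [13] | |

**Upper bounds.** Let $\omega(a,b,c)$ be the exponent of multiplying an $n^a\times n^b$ matrix by an $n^b\times n^c$ matrix. Define $\kappa$ and $\tau$ by
$$\omega(1,\kappa,1)=2\kappa,\qquad \tau=\frac{\kappa}{1+\kappa}.$$
We count paws and 4-cycles in worst-case update time $O(m^{\tau+\varepsilon})$ for every $\varepsilon>0$. We have $\tau\le 1-1/\omega$, so the value of $\omega$ used in [6] already gives $\tau<0.579$. The recent bound $\omega\le 9/4$ [20] and its rectangular extension [22] give
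$$\tau\le\frac{1+2\sqrt2}{7}<0.547 .$$
Assadi and Shah suggested that matrix multiplication might also help for 4-cliques. We confirm this with update time $O(m^{25/32+\varepsilon})$.

**Lower bounds.** Our first assumption is also used in [13].

**Conjecture 1 (Combinatorial 4-Clique).** For no $\delta>0$ does a combinatorial algorithm detect a 4-clique in an $n$-vertex graph in time $O(n^{4-\delta})$ with error probability at most $1/3$.

We show that it makes all three $O(m^{2/3})$ bounds of [13] optimal among combinatorial algorithms, a possibility left open in [6]. For general algorithms we use a conjecture of van den Brand, Nanongkai, and Saranurak [8, Conjecture 5.7].

**Conjecture 2 (Mv-hinted Mv, with parameter $0<\eta<1$).** Let $t=n^\eta$. Phase 1 receives Boolean matrices $A$ of size $n\times n$ and $C$ of size $t\times n$. Phase 2 receives $I\in[n]^t$. Phase 3 receives $j\in[n]$ and must output $\bigvee_{l\in[t]}(A[i,I_l]\wedge C[l,j])$ for all $i\in[n]$. For no $\delta>0$ can the three phases be executed in time $\mathrm{poly}(n)$, $O(n^{\omega(1,\eta,1)-\delta})$, and $O(n^{1+\eta-\delta})$, respectively.

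This conjecture was recently refuted for thin hints, with $\eta$ up to about $0.17$ [3, 19]. We need it only for $\eta$ close to $1$, where to our knowledge it is open. It yields the exponent $2/(6-\omega)$, which is $8/15>0.533$ if $\omega=9/4$. We also show that beating $\tau$ itself would refute a variant of the conjecture with $t>n$.

**Technical contribution.** Earlier algorithms partition the vertices by their degree in the graph [11, 13, 16]. Assadi and Shah additionally divide the updates into phases and apply matrix multiplication to completed phases. We divide the updates at all scales, as in the logarithmic method of Bentley and Saxe [7], and measure degrees separately inside each block of updates. By multilinearity, it then suffices to solve a problem in which a constant number of sparse matrices arrive one after another and never change. For a product of three matrices, the degrees either allow a query to enumerate its paths, or they bound the dimensions of a dense product that we can afford.

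Section 2 fixes notation, Section 3 contains the algorithms, and Section 4 the lower bounds. Two proofs are deferred to the appendix.

## 2 Preliminaries

### Basic Definitions

Graphs are simple and undirected, and $m$ is the current number of edges. Our algorithms start from the empty graph. A *paw* is a triangle with a pendant edge, and a *diamond* is a 4-cycle with one chord. We write $\mathbf c(G,\mathcal P)$ for the number of subgraphs of $G$ isomorphic to $\mathcal P$, and $\mathbf c_I(G,\mathcal P)$ for the number of induced ones. A maintained count can be read in constant time. We work on a word RAM with words of logarithmic length.

For a matrix $X$, let $|X|$ be its number of nonzero entries. The *degree* of a row or column is its number of nonzero entries. Sparse matrices are stored by rows and by columns in balanced search trees.

The parameter $M$ bounds the number of updates to a data structure, and all matrix entries are integers of absolute value $M^{O(1)}$. The notation $\hat O(\cdot)$ hides a factor $M^\varepsilon$, where $\varepsilon>0$ is an arbitrarily small constant on which the algorithm may depend.

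We take matrix multiplication exponents in characteristic zero. The function $\omega(a,b,c)$ is symmetric, monotone, positively homogeneous, and subadditive, hence convex. It satisfies $\omega(a,b,c)\ge\omega(a,b,0)=a+b$; see [18]. For real $x,y,z\ge1$, put
$$\mathrm{MM}(x,y,z)=2^{\omega(\log_2x,\,\log_2y,\,\log_2z)} .$$
For $x,y,z\le M^{O(1)}$, an $x\times y$ and a $y\times z$ matrix can be written down and multiplied deterministically in time $\hat O(\mathrm{MM}(x,y,z))$. Indeed, after rounding the three exponents up to a fine grid, finitely many bilinear algorithms suffice. We call this a *dense product*.

**Lemma 3.** For $\lambda\ge1$:

(a) $\mathrm{MM}(\lambda x,y,z)\le\lambda\,\mathrm{MM}(x,y,z)$.

(b) If $\lambda\le\min(y,z)$, then $\mathrm{MM}(x,y/\lambda,z/\lambda)\le \mathrm{MM}(x,y,z)/\lambda$.

*Proof.* Part (a) is subadditivity. For (b), assume $b\ge c$. The function $\varphi(t)=\omega(a,b-t,c-t)+t$ is convex on $[0,c]$, and $\varphi(c)=a+b\le\varphi(0)$. Hence $\varphi(t)\le\varphi(0)$ on the whole interval. ∎

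Our numerical exponents rely on the following result.

**Theorem 4 (Uznański [22]; see also [5]).** For $k\ge1/2$, we have $\omega(1,k,1)\le1+k+\frac1{4k}$. Equivalently, $\omega(a,a,b)\le a+b+\frac{a^2}{4b}$ for $b\ge a/2>0$.

By Lemma 3(a), the continuous function $\omega(1,k,1)-2k$ is strictly decreasing. It is nonnegative at $k=1$ and nonpositive at $k=\omega-1$. Thus $\kappa$ is well defined and $1/2\le\tau\le1-1/\omega$. Theorem 4 gives $\kappa\le(1+\sqrt2)/2$, and so $\tau\le(1+2\sqrt2)/7$.

### Further Related Work

**Static algorithms.** Degree thresholds were combined with fast matrix multiplication by Alon, Yuster, and Zwick [4] for cycles, and by Kloks, Kratsch, and Müller [17] for four-vertex patterns. Yuster and Zwick [23] use logarithmically many degree classes, as we do. The preprint [24] reports that the dual matrix multiplication exponent has been shown to equal $1/2$, which would imply $\omega>2$. None of our proofs uses this.

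**Dynamic algorithms.** Triangles can be counted in amortized time $O(\sqrt m)$ [16]. Dhulipala et al. [10] apply matrix multiplication to dynamic clique counting, but their exponent exceeds $1$ for 4-cliques. Hanauer et al. [12] correct and evaluate the algorithms of [11, 13].

Abo-Khamis et al. [1] extend degree partitioning to all join queries. For the paw, 4-cycle, and diamond joins they obtain the exponent $2/3$. They also state matching combinatorial lower bounds, under the conjecture from [2] that submodular width determines the static complexity of every conjunctive query. Our combinatorial lower bound assumes only Conjecture 1, applies to counting in uncolored graphs, and permits any polynomial preprocessing time.

## 3 Faster Counting Algorithms for Subgraphs on Four Vertices

We prove the following two theorems.

**Theorem 5.** Let $\mathcal P$ be the paw or the 4-cycle, and let $\varepsilon>0$. The count $\mathbf c(G,\mathcal P)$ can be maintained deterministically in worst-case update time $O(m^{\tau+\varepsilon})$ and space $O(m^{1+\tau+\varepsilon})$.

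**Theorem 6.** Let $\varepsilon>0$. The number of 4-cliques can be maintained deterministically in worst-case update time $O(m^{25/32+\varepsilon})$. For every connected four-vertex pattern $\mathcal P$, the count $\mathbf c_I(G,\mathcal P)$ can be maintained within the same bound, amortized.

### Data Structure

Let $F(X_1,\dots,X_k)$ be a matrix that depends linearly on each of the matrices $X_1,\dots,X_k$, where $k$ is constant. A *staged algorithm of cost $T$* for $F$ works as follows.

- It is told $M$ and an arbitrary order in which the $k$ arguments will arrive.
- In each stage, it receives the next argument $X$ and a *budget* $s$ with $\max(1,|X|)\le s\le M$. It then works for time $\hat O(sT)$.
- After the last stage, it returns any requested entry of $F$ in time $\hat O(T)$.

Stages and queries may read the memory of earlier stages, but may not change it. Our data structure consists of runs of a staged algorithm on blocks of updates.

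**Lemma 7.** Suppose that $F$ has a staged algorithm of cost $T$. Let $X_1,\dots,X_k$ start at zero and undergo at most $M$ updates, each adding $\pm1$ to one entry. Then every update, and every query for an entry of $F$, can be handled in worst-case time $\hat O(T)$.

*Proof.* Number the updates $1,2,\dots$. A *block* is an interval $I=(r-s,r]$, where $s\le M$ is a power of two and $r$ is a positive multiple of $s$. Let $X_j^I$ be the sum of the updates to $X_j$ in $I$, so $|X_j^I|\le s$.

Call $I$ *ripe* at time $t$ if $t\ge r+s-1$, and *active* if it is a maximal ripe block. The blocks active at time $t$ partition $\{1,\dots,t\}$. A block can be active only when $r+s-1\le t<r+3s-1$, since afterwards its parent is ripe. Thus at most two blocks of each length are active. By multilinearity,
$$F(X_1,\dots,X_k)=\sum_{I_1,\dots,I_k\text{ active}}F(X_1^{I_1},\dots,X_k^{I_k}).$$
For each of these $O(\log^kM)$ terms, we keep a completed run of the staged algorithm. Its arguments arrive in order of nonincreasing block length, and the lengths are the budgets. A query adds up the answers of these runs.

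It remains to finish the runs in time. A *job* $(\pi;J_1,\dots,J_j)$ consists of an order $\pi$ of the arguments and $j\le k$ blocks of nonincreasing length that are simultaneously active at some time. Let $t_0$ be the first such time, and write $J_j=(r-s,r]$. The job executes stage $j$ on $X_{\pi(j)}^{J_j}$. It continues the run of its *predecessor* $(\pi;J_1,\dots,J_{j-1})$ and writes to its own memory.

Regard update $t$ as being processed during the real interval $(t-1,t]$. Spread the work of the job evenly over the window
$$\bigl(t_0-2^{1-j}s,\;\; t_0-2^{-j}s\bigr].$$
Its input is available, because $t_0-s\ge r-1$. Its predecessor has parameters $t_0'\le t_0$ and $s'\ge s$, and therefore finishes by time $t_0'-2^{1-j}s'\le t_0-2^{1-j}s$. Within one update, we serve the jobs in order of increasing $j$. Every job is then complete before it is needed, and it takes $\hat O(T)$ time per update.

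If the window of a job meets $(t-1,t]$, then $t\le t_0<t+s$. Each of its blocks $J_i$ is therefore active at some time in $[t,t+|J_i|)$. This leaves $O(1)$ candidates of each length. So an update serves $O(\log^kM)$ jobs, and they can be enumerated from $t$ alone. ∎

The dependence on $M$ is removed by standard global rebuilding [21]. The appendix has the details.

**Lemma 8.** Suppose that, for every $M$, a subgraph count can be maintained over $M$ edge updates to an initially empty graph in worst-case update time $O(M^\sigma)$. Then it can be maintained indefinitely in worst-case update time $O(m^\sigma)$ and space $O(m^{1+\sigma})$. Additional queries that take time $O(M^\sigma)$ then take time $O(m^\sigma)$.

### Maintaining a Product of Three Matrices

In this part, let $T=M^\tau$ and $h=M/T\le T$. Then $T=h^\kappa$, and so $\mathrm{MM}(T,h,h)=T^2$. The next lemma describes the dense products that fit into one stage.

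**Lemma 9.** If $s\ge T$, $\max(y,z)\le h$, and $x\cdot\max(y,z)\le sh$, then $\mathrm{MM}(x,y,z)\le sT$.

*Proof.* Put $\lambda=h/\max(y,z)$, so that $x\le s\lambda$. By Lemma 3,
$$\mathrm{MM}(x,y,z)\le \mathrm{MM}(s\lambda,h/\lambda,h/\lambda)\le\frac{\mathrm{MM}(s\lambda,h,h)}{\lambda}\le\frac sT\,\mathrm{MM}(T,h,h)=sT.\qquad∎$$

We use two simple operations. The first is the *sparse product*. If each nonzero entry of a newly arrived matrix $X$ meets at most $T$ nonzero entries of the other factor, then the product can be computed in time $\hat O(|X|T)$.

The second is *splitting by row degree*. It writes $X$ as a sum of $O(\log M)$ pieces, one for each power of two $\alpha$. The piece for $\alpha$ consists of the rows with degree in $[\alpha,2\alpha)$, and it has at most $|X|/\alpha$ nonzero rows. Splitting by column degree is analogous. By multilinearity, we may treat each combination of nonzero pieces separately and add the answers.

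**Lemma 10.** The product $ABC$ has a staged algorithm of cost $T=M^\tau$.

*Proof.* A query $(u,v)$ asks for $\sum_{x,y}A[u,x]\,B[x,y]\,C[y,v]$. By transposition, we may assume that $C$ or $B$ arrives last.

**Case 1: $C$ arrives last.** If $A$ arrives first, call $x$ *special* when column $x$ of $A$ has degree above $T$. If $B$ arrives first, use row $x$ of $B$ instead. Call $u$ *heavy* if row $u$ of $A$ has degree above $T$, and call $y$ *heavy* if column $y$ of $B$ does. There are at most $h$ indices of each of these three kinds.

When $B$ arrives, write $B=B_1+B_2+B_3$. Here $B_1$ consists of the special rows, $B_2$ of the remaining entries in heavy columns, and $B_3$ of the rest.

In the second stage, compute $AB_2$ and $AB_3$. These are sparse products because no special index is involved. In the last stage, compute $B_1C$, $B_3C$, and the heavy rows of $(AB_3)C$. These are sparse products too: an entry of $C$ meets at most $h$, $T$, and $h$ entries, respectively.

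A query adds three terms.

- It obtains $(AB_1C)[u,v]$ from $A$ and $B_1C$, by summing over the special $x$.
- It obtains $(AB_2C)[u,v]$ from $AB_2$ and $C$, by summing over the heavy $y$.
- It looks up $(AB_3C)[u,v]$ if $u$ is heavy. Otherwise it scans row $u$ of $A$ and uses $B_3C$.

**Case 2: $B$ arrives last, with budget $s$.** If $s\le T$, a query scans $B$. So let $s>T$.

When $A$ and $C$ arrive, split $A$ by row degree and $C$ by column degree. Fix one piece of each, with parameters $\alpha$ and $\gamma$, and denote them again by $A$ and $C$. Now call $x$ *heavy* if column $x$ of $A$ has degree above $T$, and call $y$ *heavy* if row $y$ of $C$ does. The other indices are *light*.

Split the entries $(x,y)$ of $B$ according to four values: the degree class $\beta$ of row $x$, the degree class $\beta'$ of column $y$, whether $x$ is heavy, and whether $y$ is heavy. Both degrees are measured before splitting. Fix one piece and denote it again by $B$.

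Let $n_1,n_2,n_3,n_4$ be the numbers of nonzero rows of $A$, rows of $B$, columns of $B$, and columns of $C$. Then
$$n_1\le M/\alpha,\qquad n_2\le s/\beta,\qquad n_3\le s/\beta',\qquad n_4\le M/\gamma .$$
If $\alpha\beta\le T$, a query enumerates the $O(T)$ pairs $(x,y)$ reachable from $u$. If $\beta'\gamma\le T$, it does the same from $v$. We may therefore assume
$$n_1n_2\le sh\qquad\text{and}\qquad n_3n_4\le sh. \tag{1}$$

*(a) Exactly one of $x,y$ is heavy.* Suppose that $x$ is light and $y$ is heavy. Compute $AB$ as a sparse product. A query sums over the at most $h$ heavy indices $y$. The other case is symmetric.

*(b) Both are heavy.* Then $n_2,n_3\le h$. If $n_3\le n_2$, compute $AB$ as a dense product of dimensions $(n_1,n_2,n_3)$. By (1) and Lemma 9 with $x=n_1$, this takes time $\hat O(sT)$. Otherwise compute $BC$, using Lemma 9 with $x=n_4$. In either case, a query sums at most $h$ terms.

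*(c) Both are light.* Compute $AB$ and $BC$ as sparse products. If $\alpha\le T$, a query scans row $u$ of $A$ and uses $BC$. The case $\gamma\le T$ is symmetric. Otherwise $n_1,n_4\le h$, and we store all of $ABC$. If $n_4\le n_1$, we compute it as the dense product $A\cdot(BC)$, of dimensions $(n_1,n_2,n_4)$. If $n_1<n_4$, we compute it as $(AB)\cdot C$, of dimensions $(n_1,n_3,n_4)$. By (1), Lemma 9 applies with $x=n_2$ or $x=n_3$, respectively. ∎

### Non-Induced Subgraph Counts

*Proof of Theorem 5.* Let $A$ be the adjacency matrix of $G$. Let $D$ be the diagonal matrix of degrees, and let $J$ be the diagonal 0/1 matrix that marks the non-isolated vertices. An edge update changes $O(1)$ entries of these matrices by $\pm1$. By Lemmas 7 and 10, over $M$ edge updates we can support entry queries to $A^3$, $ADA$, and $AJA=A^2$ in worst-case time $\hat O(M^\tau)$ per operation.

An update of $e=\{u,v\}$ changes the count by the number of copies that contain $e$. We express this number in terms of the graph *without* $e$, that is, before an insertion or after a deletion.

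In that graph, every walk of length three from $u$ to $v$ is a path. Thus $e$ lies in $A^3[u,v]$ four-cycles.

There are $(A^3[u,u]+A^3[v,v])/2$ paws with $e$ as the pendant edge. In addition, each common neighbor $w$ of $u$ and $v$ forms a triangle with $e$. This triangle has $(\deg u-1)+(\deg v-1)+(\deg w-2)$ possible pendant edges. So the number of paws containing $e$ is
$$\frac{A^3[u,u]+A^3[v,v]}2+(ADA)[u,v]+(\deg u+\deg v-4)\,A^2[u,v].$$
Lemma 8 completes the proof. ∎

### 4-Cliques and Induced Subgraph Counts

For cliques we use a second staged algorithm, which is given in the appendix.

**Lemma 11.** Let $g=M^{25/64}$ and $N=M/g$. Suppose that the rows of $P,Q,R,U$ are indexed by $\{1,\dots,\lfloor N\rfloor\}$. Then
$$F[a,b]=\sum_{c,d}P[a,c]\,Q[b,c]\,R[a,d]\,U[b,d]\,S[d,c]$$
has a staged algorithm of cost $g^2=M^{25/32}$.

*Proof of Theorem 6.* Consider $M'$ edge updates to an empty graph, and let $M$ be a sufficiently large constant multiple of $M'$. An update *touches* its two endpoints. Besides the adjacency matrix $A$, we maintain a partial copy $A'$ of it.

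When a vertex $v$ is touched for the $\lceil g\rceil$-th time, it is assigned the next unused row of $A'$. Every later update at $v$ is mirrored in that row, and it also copies one entry that is still missing from the row, if there is one. After $2\lceil g\rceil$ touches, the row agrees with row $v$ of $A$. At most $2M'/g\le N$ rows are assigned, and an edge update causes $O(1)$ entry updates. Apply Lemmas 7 and 11 with $P=Q=R=U=A'$ and $S=A$.

An update of $\{u,v\}$ changes the number of 4-cliques by the number of edges among the common neighbors of $u$ and $v$. If one endpoint has been touched fewer than $2\lceil g\rceil$ times, we test all $O(g^2)$ pairs of its neighbors. Otherwise the number is half the entry of $F$ at the rows assigned to $u$ and $v$. Lemma 8 gives the first claim.

Each connected induced four-vertex count is a fixed linear combination of the six non-induced counts [11, 13]. The five counts other than that of the clique can be maintained in amortized time $O(m^{2/3})$ ([13], with a correction in [12]). This gives the second claim. ∎

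### Queries with Vertices and Edges

**Corollary 12.** For paws, 4-cycles, and 4-cliques, the respective worst-case time bounds above also suffice to report the number of copies containing a query edge, and to maintain the number containing a fixed vertex $s$. The number of triangles containing a query vertex can be reported with worst-case update and query time $O(m^{\tau+\varepsilon})$.

*Proof.* For an edge query, delete the edge, observe the change in the count, and reinsert it. For a fixed vertex, maintain $\mathbf c(G,\mathcal P)-\mathbf c(G-s,\mathcal P)$. A vertex $v$ lies in $A^3[v,v]/2$ triangles. ∎

## 4 Lower Bounds

Let $\mathcal P$ be a connected pattern on $\{1,2,3,4\}$. A *layered instance* has disjoint vertex sets $V_1,\dots,V_4$ and, for each edge $ij$ of $\mathcal P$, a class of edges between $V_i$ and $V_j$. Its *layered count* is the number of tuples in $V_1\times\dots\times V_4$ such that $v_iv_j$ is an edge for every edge $ij$ of $\mathcal P$. The following inclusion–exclusion argument is standard; see, e.g., [9].

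**Lemma 13.** The layered count can be maintained with at most $2^{|E(\mathcal P)|}$ copies of a dynamic algorithm for $\mathbf c(\cdot,\mathcal P)$, each running on a subgraph of the instance.

*Proof.* For $K\subseteq E(\mathcal P)$, let $G_K$ consist of the edge classes in $K$. The sum
$$\sum_K(-1)^{|E(\mathcal P)|-|K|}\,\mathbf c(G_K,\mathcal P)$$
counts the copies of $\mathcal P$ that use every class. Such a copy has exactly one edge in each class. It meets all four layers and so has one vertex in each. These copies correspond bijectively to the tuples being counted. ∎

In the reductions below, the operations do not depend on earlier answers. They therefore cover randomized algorithms with error probability $1/3$, by taking the majority of $O(\log n)$ independent copies.

### Combinatorial Algorithms

**Theorem 14.** Let $\mathcal P$ be the paw, the 4-cycle, or the diamond, and let $\delta>0$. Under Conjecture 1, no combinatorial fully dynamic algorithm counts $\mathcal P$ with polynomial preprocessing time, amortized update time $O(m^{2/3-\delta})$, and query time $O(m^{4/3-\delta})$.

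*Proof.* As in the reductions of Jin and Xu [15], the updates simulate the fourth vertex of a clique. Suppose that such an algorithm exists. Assume $\delta<2/3$, and let its preprocessing time be a polynomial of degree $p\ge1$ in the size of the graph.

Given an $n$-vertex graph $H$, put $d=\lfloor n^{1/(3p)}\rfloor$. Partition $V(H)$ once into $O(n/d^2)$ groups of size at most $d^2$, and once into $O(n/d)$ groups of size at most $d$. Consider all $O(n^3/d^4)$ triples $(W,X,Y)$, where $W$ is a group of the first partition and $X,Y$ are groups of the second. For each triple we build one layered instance on disjoint copies of the groups. We then run one round for every $z\in V(H)$.

- *Paw.* The layers are $W,X,Y$, and a single vertex $o$. The edges between $W$ and $X$, and between $W$ and $Y$, are those of $H$ and never change. In round $z$, the edges between $X$ and $Y$ are the edges of $H$ whose endpoints are both adjacent to $z$. The vertex $o$ is joined to the neighbors of $z$ in $W$.
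- *Diamond.* Use the same instance, and additionally join $o$ permanently to all of $X$.
- *4-cycle.* Replace $o$ by a second copy $W'$ of $W$, and attach the fixed edges of $Y$ to $W'$ instead of $W$. In round $z$, join $w\in W$ to its copy in $W'$ exactly when $w$ is adjacent to $z$.

In each case, the layered count in round $z$ is positive exactly when $z$ forms a 4-clique with some $w\in W$, $x\in X$, and $y\in Y$. So one query per round decides whether $H$ has a 4-clique.

An instance has size $O(d^3)$ and is preprocessed in time $O(n)$. A round needs $O(d^2)$ updates and one query, for amortized time $O(d^{4-3\delta})$. Up to logarithmic factors, the total time is
$$O\!\left(\frac{n^3}{d^4}\cdot n\,d^{4-3\delta}\right)=O(n^{4-\delta/p}).$$
This contradicts Conjecture 1. ∎

### General Algorithms

**Theorem 15.** Let $\mathcal P$ be the 4-cycle or the diamond, and let $0<\sigma<2/(6-\omega)$. If Conjecture 2 holds for values of $\eta$ arbitrarily close to $1$, then no fully dynamic algorithm counts $\mathcal P$ with polynomial preprocessing time and worst-case update and query time $O(m^\sigma)$.

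*Proof.* Suppose that such an algorithm exists. Put $x=2-\omega/2$ and $\gamma=1-\sigma(1+x)>0$. We refute Conjecture 2 for every $\eta\in(1-\gamma,1)$. Logarithmic factors are omitted.

In Phase 1, divide the rows of $A$ and the columns of $C$ into groups of at most $\lceil n^x\rceil$. For each of the $O(n^{2-2x})=O(n^{\omega-2})$ pairs of groups, build a layered instance. Its layers $V_1,\dots,V_4$ are the row group, $[n]$, $[t]$, and the column group. Join $V_1$ to $V_2$ according to $A$, and $V_3$ to $V_4$ according to $C$. For the diamond, also join $V_1$ completely to $V_3$. Each instance has $O(n^{1+x})$ edges throughout, so an operation takes time $O(n^{1-\gamma})$.

In Phase 2, insert the $t$ edges $(I_l,l)\in V_2\times V_3$ into every instance. This takes time $O(n^{\omega-1+\eta-\gamma})$. By Lemma 3(a), $\omega\le\omega(1,\eta,1)+1-\eta$. The time is therefore $O(n^{\omega(1,\eta,1)-\gamma})$.

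In Phase 3, handle each $i\in[n]$ in the instance that contains row $i$ and column $j$. Insert the edge $(i,j)\in V_1\times V_4$, read the layered count, and delete the edge. The count is $\sum_lA[i,I_l]\,C[l,j]$, which determines the required bit. The phase takes time $O(n^{2-\gamma})$, and $2-\gamma<1+\eta$. ∎

Since $2/(6-\omega)>1/2$ whenever $\omega>2$, Theorems 5 and 15 give the following.

**Corollary 16.** Under the assumption of Theorem 15, the number of 4-cycles can be maintained in worst-case update time $O(m^{1/2+\varepsilon})$ for every $\varepsilon>0$ if and only if $\omega=2$.

To explain the exponent $\tau$ itself, let $t=\lceil n^\kappa\rceil$ and consider the following variant. Phase 1 receives Boolean matrices $A$ of size $n\times t$ and $C$ of size $t\times n$. Phase 2 receives $I\subseteq[t]$. Phase 3 receives $(i,j)$ and must output $\bigvee_{l\in I}(A[i,l]\wedge C[l,j])$. The two obvious solutions spend time $n^{\omega(1,\kappa,1)+o(1)}$ in Phase 2, or time $O(n^\kappa)$ in Phase 3.

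**Proposition 17.** Let $0<\delta<\tau$. Suppose that paws or 4-cycles can be counted with polynomial preprocessing time and worst-case update and query time $O(m^{\tau-\delta})$. Then the three phases can be executed in time $\mathrm{poly}(n)$, $O(n^{\omega(1,\kappa,1)-\delta})$, and $O(n^{\kappa-\delta})$.

*Proof.* For the 4-cycle, take the layers $[n],[t],[t],[n]$, with $A$ between the first two and $C$ between the last two. Phase 2 inserts the middle edges $(l,l)$ for $l\in I$. For the paw, use a single middle layer $[t]$, and let Phase 2 join $I$ to one additional vertex. In both cases, Phase 3 inserts $(i,j)$ and reads the layered count.

There are $O(n^{1+\kappa})$ edges, so an operation takes time $O(n^{\kappa-\delta})$. Phase 2 thus takes time $O(n^{2\kappa-\delta})$, and $2\kappa=\omega(1,\kappa,1)$. ∎

Hence Theorem 5 is optimal unless both obvious solutions can be beaten at once. We do not know whether the hardness of this variant follows from Conjecture 2.

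## 5 Conclusion

For combinatorial algorithms, the exponent of counting paws, 4-cycles, and diamonds is $2/3$, assuming Conjecture 1. Matrix multiplication lowers it below $0.547$ for paws and 4-cycles, and it makes the update time polynomially sublinear for all connected four-vertex patterns. Our space bounds can exceed those of [13].

Two gaps remain. First, under Conjecture 2 the exponent for 4-cycles lies between $2/(6-\omega)$ and $\tau$. We can close this gap only by assuming the hardness of the variant in Proposition 17. Second, we do not improve the upper bound for diamonds. Our attempts lead to multiplying an $N\times N$ matrix with $N^{3/2}$ nonzero entries by a dense $N\times\sqrt N$ matrix in truly subquadratic time, which is outside the range of [3, 19]. We have no proof that this step is necessary. We also do not expect the exponent $25/32$ for 4-cliques to be optimal.

## A Omitted Proofs from Section 3

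*Proof of Lemma 8.* Divide the updates into epochs. An epoch that starts with $m_0$ edges lasts for $\max(1,\lceil m_0/4\rceil)$ updates. At its start, create a new structure for the empty graph, with $M=10(m_0+1)$.

During the epoch, pass each update to the new structure, ignoring deletions of edges that it does not yet contain. With each update, also insert up to four current edges that it still lacks. At the end of the epoch it represents $G$. It provides the answers during the next epoch and is then discarded.

A structure receives at most $M$ updates, and $m+1=\Theta(M)$ throughout its life. Two structures exist at a time, and the space of each is bounded by its total running time. ∎

*Proof of Lemma 11.* We use the parameters
$$M=g^{2.56},\qquad T=g^2,\qquad N=g^{1.56},\qquad L=g^{1.39},\qquad \theta=M/L=g^{1.17}.$$
Thus $g\le\theta\le L\le N\le T$. Theorem 4 and Lemma 3(a) give
$$\begin{aligned}
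\omega(1.56,1.56,1.39)&\le 2.95+1.56^2/5.56<3.39,\\
\omega(1.56,1.39,1.17)&\le 0.22+\omega(1.17,1.17,1.56)\le 2.95+1.17^2/6.24<3.17,\\
\omega(1.39,1.39,1)&\le 2.39+1.39^2/4<3 .
\end{aligned}$$
In other words,
$$\mathrm{MM}(N,N,L)\le LT,\qquad \mathrm{MM}(N,L,\theta)\le\theta T,\qquad \mathrm{MM}(L,L,g)\le gT. \tag{2}$$
By exchanging $a$ with $b$, or $c$ with $d$, or both, we may assume that $S$ or $R$ arrives last.

**Case 1: $S$ arrives last, with budget $s$.** If $s\le T$, a query scans $S$. Otherwise we compute all of $F$ by one dense product, whose inner index runs over the nonzero entries $(d,c)$ of $S$. The two factors have entries $P[a,c]R[a,d]S[d,c]$ and $Q[b,c]U[b,d]$. By (2), the cost is $\mathrm{MM}(N,N,s)\le(s/L)\,\mathrm{MM}(N,N,L)\le sT$.

**Case 2: $R$ arrives last.** Consider the table
$$K[a,b,d]=\sum_cP[a,c]\,Q[b,c]\,S[d,c].$$
If $K$ has been stored, the last stage can compute all of $F$ in time $\hat O(|R|N)$, by trying every $b$ for each nonzero entry of $R$.

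Split each of $P,Q,S$ into its columns of degree at most $g$ and its remaining columns. For the combination of the three low-degree pieces, we compute $K$ when the last of them arrives. Each of its entries contributes to at most $g^2=T$ table entries.

In every other combination, one piece has at most $M/g=N$ nonzero columns. Let $\Gamma$ be the set of these columns. Only indices $c\in\Gamma$ contribute. Split the three pieces further by row degree. Fix pieces $P,Q,S$ with parameters $\alpha,\beta,\gamma$, respectively, and put
$$z=\min(\alpha,\gamma),\qquad \bar\beta=\min(\beta,g).$$

*(a) Suppose that $z\bar\beta>\theta g$.* Then $z>\theta$, and each of $P$ and $S$ has at most $M/z\le L\bar\beta/g\le L$ nonzero rows. We compute $K$ when the last of $P,Q,S$ arrives. For each nonzero row of that matrix we use one dense product, whose inner index runs over the support of the row. Up to constant factors, its cost is as follows.

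- For a row of $P$, it is $\mathrm{MM}(N,L,\alpha)\le(\alpha/\theta)\,\mathrm{MM}(N,L,\theta)\le\alpha T$.
- For a row of $S$, the same calculation gives $\gamma T$.
- For a row of $Q$ with $\beta\ge g$, it is $\mathrm{MM}(L,L,\beta)\le(\beta/g)\,\mathrm{MM}(L,L,g)\le\beta T$.
- For a row of $Q$ with $\beta<g$, it is at most $\mathrm{MM}(L,L\beta/g,\beta)$. By Lemma 3(b) with $\lambda=g/\beta$, this is again at most $\beta T$.

In all cases the work is $\hat O(T)$ per nonzero entry of the arriving matrix.

*(b) Suppose that $z\bar\beta\le\theta g$.* The last stage treats each nonzero row $a$ of $R$ separately. Let $\rho$ be its degree. It suffices to spend time $\hat O(\rho T)$ on this row.

If $\rho\beta\le T$, no preparation is needed. A query $(a,b)$ enumerates all $O(T)$ pairs of an entry in row $a$ of $R$ and an entry in row $b$ of $Q$.

So let $\rho\beta>T$. For every $c\in\Gamma$ with $P[a,c]\ne0$, list the indices $d$ with $R[a,d]S[d,c]\ne0$. This takes time $\hat O(\rho N)$. Call $c$ *busy* if its list is longer than $T/\beta$.

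A query $(a,b)$ evaluates the contribution of the non-busy indices directly. It goes through $\Gamma$ and reads the lists of the fewer than $2\beta$ non-busy indices with $Q[b,c]\ne0$. This takes time $\hat O(N+T)=\hat O(T)$.

The contribution of the busy indices is precomputed for all $b$. One dense product gives
$$Z[b,d]=\sum_{c\text{ busy}}Q[b,c]\,P[a,c]\,S[d,c]$$
for all nonzero rows $b$ of $Q$ and all $d$ in the support of row $a$ of $R$. We then store $\sum_dR[a,d]U[b,d]Z[b,d]$ for every $b$, in time $\hat O(\rho N)$.

It remains to bound the cost of this product. Put $\lambda=\beta/\bar\beta\ge1$ and $r=\lambda\rho$. The matrix $Q$ has at most $\min(N,M/\beta)=N/\lambda$ nonzero rows. Let $q$ be the number of busy indices, and assume $q\ge1$. Row $a$ of $P$ gives $q\le2\alpha\le2\alpha\rho\beta/T$. The lists have total length at most $2\gamma\rho$, which gives $q\le2\gamma\rho\beta/T$. Since $z\beta\le\lambda\theta g$ and $\theta/g=N/L$, we obtain
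$$q\le\min(N,\;2z\rho\beta/T)\le\min(N,\;2Nr/L).$$

If $r\ge L$, then $\mathrm{MM}(N,q,r)\le\mathrm{MM}(N,N,r)\le rT$ by Lemma 3(a) and (2). If $r<L$, then $\mathrm{MM}(N,q,r)\le2\,\mathrm{MM}(N,Nr/L,r)\le2rT$ by Lemma 3(b) and (2). A final application of Lemma 3(b) bounds the cost of the product by
$$\mathrm{MM}(N/\lambda,\,q,\,r/\lambda)\le\frac{\mathrm{MM}(N,q,r)}{\lambda}\le2\rho T.\qquad∎$$
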